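\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\vskip 5 mm
\noindent{\Large\bf Complete spectrum and approach to stationarity of the asymmetric zero-temperature $q$-state Potts model with boundaries}
\vskip 2 cm
\begin{abstract}
The zero-temperature $q$-state Potts model with copying rates $u$ and $v$ is considered on a chain of $L$ sites, with arbitrary reactions at the two ends. All $q^L$ eigenvalues of its generator are obtained. The dynamic phase transition known for the average particle numbers is shown to be a transition of the true spectral gap. For $u\ne v$ and irreducible reactions at the upstream end, the whole probability distribution relaxes abruptly at the time $L/|u-v|$, from every initial configuration. The slowest configuration relaxes within $O(\sqrt L)$ of this time, and the fastest is ahead of it by $L^{5/6+o(1)}$. When the slowest upstream eigenvalue is real, the subsequent exponential decay is found exactly. It is singular at a finite value of $t/L$ in the slow phase, and analytic in the fast phase.
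\end{abstract}
\end{titlepage}

\section{Introduction}
One-dimensional reaction-diffusion systems are among the few non-equilibrium systems whose approach to a stationary state can be followed exactly. The Glauber chain is the classical example, and it is diagonalized by free fermions \cite{Gl,Fe}. Stationary states and spectra of asymmetric two-state chains with open ends have been found in \cite{HKP,AM,AS,Ay}. At zero temperature the Glauber dynamics is a voter model, which is dual to coalescing random walks \cite{HL}. Pfaffian formulas for such walks have been obtained in \cite{DHP,GPTZ,Sn}.

Reactions at the ends of a chain can change its relaxation time non-analytically. Majd, Aghamohammadi and Khorrami \cite{MAK} showed this for the asymmetric $q$-state Potts model, following the case $q=2$ \cite{KA}. From the closed equations for the average particle numbers they found a \textit{fast phase}, where the relaxation time is independent of the boundary rates, and a \textit{slow phase}, where it is not. The analysis has been extended to other systems with closed equations \cite{AK,KA2}, and to two-point functions on a ring \cite{KA3}. The average numbers, however, account for only $L(q-1)$ of the $q^L$ modes. Moreover, for a non-Hermitian generator even the exact gap need not give the time required to reach stationarity \cite{MS,HNHU}. Abrupt relaxation of the whole distribution, called a \textit{cutoff}, has been proved for the asymmetric exclusion process \cite{LL} and for voter models with noise at every site \cite{CPS}. For the latter, the dependence on the initial state has been determined in \cite{CL}. These voter results rely on the bulk noise, which makes correlations short-ranged, and they do not cover the model of \cite{MAK}.

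In this paper the analysis of that model is carried from the average numbers to the full probability distribution. First, the characteristic polynomial of the generator is factorized, for any $q$, any boundary reactions and even site-dependent bulk rates, eq.~\eqref{char}. This gives the true gap, eq.~\eqref{gap}. Next, the exponential decay of the distance to stationarity is found on the time scale $L$, eq.~\eqref{rate}. In the slow phase it has a further transition, which occurs in time. Finally, every initial configuration is shown to have a cutoff at the same time, and the corrections to this time are found for the slowest and the fastest configurations, eq.~\eqref{final}. The latter correction has the exponent $5/6$. To our knowledge these results are new, apart from the free-fermion form of the spectrum at $q=2$.

\section{Spectrum of the $q$-state Potts model with boundaries}
Let $\sigma_x\in\{1,\dots,q\}$ be the state of the site $x$, $1\le x\le L$. The bulk reactions are
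\begin{equation}\label{rules}
A_\alpha A_\beta\to
\begin{cases}
A_\alpha A_\alpha,&u\\
A_\beta A_\beta,&v.
\end{cases}
\end{equation}
So a site copies its left neighbor with the rate $u$ and its right neighbor with the rate $v$. The reaction $A_\beta\to A_\alpha$ has the rate $\Lambda^\alpha_\beta$ at the first site and $\Gamma^\alpha_\beta$ at the last one. The generator $H$ acts on functions of the configuration, so that a distribution $P$ evolves into $Pe^{tH}$. On functions of one spin,
\[
(\Lambda f)(\beta)=\sum_\alpha\Lambda^\alpha_\beta\,[f(\alpha)-f(\beta)],
\]
and similarly for $\Gamma$. Both operators annihilate constants. They therefore induce operators $\hat\Lambda$ and $\hat\Gamma$ on the $(q-1)$-dimensional space $V$ of functions modulo constants. Denote the eigenvalues of these by $\lambda_i$ and $\gamma_j$. The matrices need not commute or be diagonalizable.

For the moment, let the copying rates of the site $x$ be any nonnegative numbers $u_x$ and $v_x$, with $u_1=v_L=0$. Define $L\times L$ matrices by
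\[
he_x=u_x(e_{x-1}-e_x)+v_x(e_{x+1}-e_x),\qquad R_ye_x=\delta_{xy}e_x .
\]
Let $\mathcal F_n$ be the span of the functions which depend on at most $n$ spins. No reaction increases the number of spins involved, so $H\mathcal F_n\subset\mathcal F_n$. Identify $\mathcal F_n/\mathcal F_{n-1}$ with $\bigwedge^n\mathbb C^L\otimes V^{\otimes n}$ through
\[
f_1(\sigma_{x_1})\cdots f_n(\sigma_{x_n})\mapsto
e_{x_1}\wedge\dots\wedge e_{x_n}\otimes f_1\otimes\dots\otimes f_n,\qquad x_1<\dots<x_n .
\]
A copying event moves one $x_k$ by one step. If it lands on another of these points, the product falls into $\mathcal F_{n-1}$, and the wedge product vanishes too. Otherwise the order of the points is unchanged. Also, only $x_1$ can equal $1$, and only $x_n$ can equal $L$. So $H$ induces on the quotient the operator
\begin{equation}\label{Hn}
H_n=h^{(n)}+R_1^{(n)}\otimes\hat\Lambda_1+R_L^{(n)}\otimes\hat\Gamma_n .
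\end{equation}
Here the superscript $(n)$ denotes the sum of the actions of a matrix on the $n$ factors of the wedge product. The subscripts of $\hat\Lambda$ and $\hat\Gamma$ show on which factor $V$ they act.

For $n\ge2$ the two boundary matrices act on different factors, so they can be made triangular together. The diagonal blocks of $H_n$ are then $(h+\lambda_iR_1+\gamma_jR_L)^{(n)}$, each occurring $(q-1)^{n-2}$ times. Let $\varepsilon^{ij}_1,\dots,\varepsilon^{ij}_L$ be the eigenvalues of $h+\lambda_iR_1+\gamma_jR_L$. The eigenvalues of a block are the sums of $n$ of these with distinct indices. Hence
\begin{equation}\label{char}
\det(E-H)=E\,\det(E-H_1)\prod_{i,j=1}^{q-1}\ \prod_{\substack{S\subset\{1,\dots,L\}\\|S|\ge2}}
\Big(E-\sum_{k\in S}\varepsilon^{ij}_k\Big)^{(q-1)^{|S|-2}} .
\end{equation}
This gives all $q^L$ eigenvalues with their multiplicities. The factor $\det(E-H_1)$ is the part seen by the average particle numbers.

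From now on the rates are uniform and positive. By reflection one may take $u\ge v$. Put
\[
E=-(u+v)+\sqrt{uv}\,(Z+Z^{-1}),\qquad
\mathsf A=\frac{u+\hat\Lambda}{\sqrt{uv}},\qquad
\mathsf B=\frac{v+\hat\Gamma}{\sqrt{uv}} .
\]
A diagonal similarity turns $(E-H_1)/\sqrt{uv}$ into a block tridiagonal matrix. It has $Z+Z^{-1}$ on the diagonal and $-1$ beside it, with $\mathsf A$ and $\mathsf B$ subtracted from the first and last diagonal blocks. Let $U_k=(Z^{k+1}-Z^{-k-1})/(Z-Z^{-1})$ and $Y_k=U_k-U_{k-1}\mathsf A$. Gaussian elimination gives the pivots $Y_kY_{k-1}^{-1}$, the last one reduced by $\mathsf B$. So the determinant is $\det(Y_L-\mathsf BY_{L-1})$, which equals
\begin{equation}\label{sec}
\Big(\frac{Z^{L-1}}{Z-Z^{-1}}\Big)^{q-1}
\det\big[(Z-\mathsf B)(Z-\mathsf A)-Z^{-2L}(1-Z\mathsf B)(1-Z\mathsf A)\big].
\end{equation}
This is the quantization condition of \cite{MAK} on the space $V$. Its scalar version, with $\lambda_i$ and $\gamma_j$ in place of $\hat\Lambda$ and $\hat\Gamma$, gives the $\varepsilon^{ij}_k$.

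The spectrum of $H_1$ is bounded uniformly in $L$. By Hurwitz's theorem, the roots of \eqref{sec} which stay outside the unit circle converge, with multiplicity, to the eigenvalues of $\mathsf A$ and $\mathsf B$ outside that circle. The remaining eigenvalues of $H_1$ approach the real band $|E+u+v|\le2\sqrt{uv}$. They fill it, because the trace of each power of $H_1$ differs only by $O(1)$ from its value at $\mathsf A=\mathsf B=0$, and a measure on a segment is determined by its moments. The upper edge of the band is $-\Delta_{\rm f}$, where
\[
\Delta_{\rm f}=(\sqrt u-\sqrt v)^2 .
\]
An eigenvalue $Z$ of $\mathsf B$ has $\Re Z\le1$. If $|Z|>1$, then $\Re(Z+Z^{-1})=(1+|Z|^{-2})\Re Z\le2$, so it lies to the left of the edge. Thus the largest real part in the spectrum of $H_1$ tends to $-\Delta$, where
\begin{equation}\label{gap}
\Delta=\min\Big\{\Delta_{\rm f},\ \min_{i:\,|u+\lambda_i|>\sqrt{uv}}\Re\Big(v-\lambda_i-\frac{uv}{u+\lambda_i}\Big)\Big\}.
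\end{equation}

The same argument applies to each scalar problem. For any $\epsilon>0$ and large $L$, at most one of the $\varepsilon^{ij}_k$ with given $i,j$ has a real part above $-\Delta_{\rm f}+\epsilon$, and that real part is below $-\Delta+\epsilon$. By \eqref{char}, the slowest decay rate of $H_n$ tends to
\begin{equation}
\Delta_n=\Delta+(n-1)\Delta_{\rm f},
\end{equation}
and it exceeds $\Delta_n-n\epsilon$ for all $n$ at once. So \textit{the spectral gap of the full generator tends to $\Delta$}. For $u=v$ this also holds, with $\Delta=0$, since no eigenvalue of $H$ has a positive real part. The fast phase $\Delta=\Delta_{\rm f}$ and the slow phase $\Delta<\Delta_{\rm f}$ are therefore phases of the whole process.

This conclusion survives the addition of diffusion, although \eqref{char} no longer applies. Let neighboring spins be exchanged with a rate $D\le v$, and lower both rates in \eqref{rules} by $D$. Then $H_1$ is unchanged. In $H_n$, an adjacent pair of points is killed with the rate $u+v-2D$, and its two factors $V$ are exchanged with the rate $D$. Exchanges and boundary evolutions are contractions for the quotient of the maximum norm on $V^{\otimes n}$. So $e^{tH_n}$ is bounded by a constant times the largest survival probability of the $n$ points. Apply their generator to $(u/v)^{x_n/2}$. If $x_n<L$ has no neighbor, the result is at most $-\Delta_{\rm f}$ times this function. In the other cases the factor is at most $\sqrt{uv}-u\le-\Delta_{\rm f}$. Hence the sectors $n\ge2$ decay at least with the rate $\Delta_{\rm f}$, and the limit of the gap is again $\Delta$. In the rest of the paper $D=0$.

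\section{Relaxation of the probability distribution}
Assume that $c:=u-v>0$ and that $\Lambda$ is irreducible, with the stationary distribution $\rho$. The matrix $\Gamma$ is arbitrary. The stationary state $P_*$ of the chain will be seen to be unique. With $\|\cdot\|$ the $\ell^1$ norm, define
\[
d_P(t)=\tfrac12\|Pe^{tH}-P_*\|,\qquad d(t)=\max_Pd_P(t).
\]
These are non-increasing in $t$. Denote by $P_\rho$ the state in which the spins are independent with the law $\rho$.

We use the graphical construction of \cite{HL}. Each site has two Poisson clocks, of rates $u$ and $v$, at whose rings it copies a neighbor. The first site has a third clock, of a large fixed rate $\varrho$. At its rings a random map is applied to the spin, sending each $\beta$ independently to $\alpha$ with the probability $\delta^\alpha_\beta+\Lambda^\alpha_\beta/\varrho$. The diagonal of $\Lambda$ is chosen here so that its columns sum to zero. The last site is treated likewise.

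Trace the origin of each spin backwards in time. One obtains \textit{walkers}, which jump left with the rate $u$ and right with the rate $v$, inside $[1,L]$. They are independent until they meet, and then they merge. Times for walkers are always counted backwards. A spin is found by applying the maps met by its walker to the initial spin at the end of the path. A walker is called \textit{dead} once the composition of these maps is constant, and \textit{alive} before that. Since $\Lambda$ is irreducible, a walker at the site $1$ dies within unit time with a fixed positive probability. Its return times to that site have exponential tails. So the time $\zeta$ from the first visit to death has an exponential tail, uniformly in $L$.

Below, $C$ and $\delta$ are positive constants depending only on $q$ and the rates. The notation $X\lesssim Y$ means $X\le L^{o(1)}Y$. A quantity is \textit{negligible} if it is smaller than every power of $1/L$. A walker on $\mathbb Z$ with the same rates is called \textit{free}. Put
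\[
w=\lceil\sqrt L\,(\ln L)^{2/3}\rceil .
\]
Standard exponential bounds give the following facts, up to events of negligible probability.
\begin{itemize}
\item[(i)] During a time $O(L)$, a free walker stays within $w/2$ of its mean position. During a time $\tau\in[\sqrt L,CL]$, it stays within $\sqrt\tau\ln L$ of it.
\item[(ii)] A walker makes at most $\ln^3L$ jumps in a time $\ln^2L$. It is dead $\ln^2L$ after its first visit to the site $1$.
\item[(iii)] A walker started at least $\ln^2L$ away from the site $L$ does not reach that site alive. If it is followed until death, it yields a spin with the law $\rho$, up to a negligible error.
\end{itemize}
For the last assertion, note that such a walker notices neither $\Gamma$ nor the initial state. One may then take $\Gamma=0$ and start from $P_\rho$, in which case every spin has exactly the law $\rho$ at all times. Negligible terms will be omitted, except in the derivation of \eqref{rate}.

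Let $T$ be the time at which the walker from $L$ reaches the site $1$. By then all the walkers have merged. Once the maps met after $T$ compose to a constant, the configuration no longer depends on the initial state. So $P_*$ is unique, it is obtained by following all the walkers until death, and
\begin{equation}\label{coup}
d(t)\le\Pr(T+\zeta>t).
\end{equation}
The time $T$ is dominated by the passage time of a free walker. This is a sum of $L-1$ independent times with mean $1/c$ and variance $(u+v)/c^3$. Conversely, start with all the spins equal to $\alpha$, call the distance $d_\alpha$, and observe the site $L-\lceil\ln^2L\rceil$. Its spin is $\alpha$ if its walker has not reached the site $1$. It has the law $\rho$ if the walker arrived before $t-\ln^2L$. The central limit theorem now gives, for $t=L/c+\omega\sqrt{(u+v)L/c^3}$,
\begin{equation}\label{clt}
(1-\rho^\alpha)\,\bar\Phi(\omega)\le\liminf_{L\to\infty}d_\alpha(t)\le\limsup_{L\to\infty}d(t)\le\bar\Phi(\omega),
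\end{equation}
where $\bar\Phi$ is the tail of the standard normal law.

Next consider the times $t=aL$ with $a>1/c$. For this calculation only, assume that the largest real part $-g$ of the $\lambda_i$ is attained by a real eigenvalue. This always holds for $q=2$, and whenever $\Lambda$ satisfies detailed balance. Put
\[
\theta(z)=u+v-\frac uz-vz,\qquad
z_*=\begin{cases}\sqrt{u/v},&g\ge u-\sqrt{uv}\\ u/(u-g),&g<u-\sqrt{uv}.\end{cases}
\]
For $|Z|>1$, the quantity $\Re(Z+Z^{-1})$ is at most $2$ if $\Re Z\le1$, and at most $\Re Z+1/\Re Z$ otherwise. So \eqref{gap} reads $\Delta=\theta(z_*)$, and the two cases above are the fast and the slow phase.

Let $X$ be the walker from $x$, and let $\ell$ and $\ell'$ be the times it spends at the sites $1$ and $L$ up to $t$. Compare it with a walker of rates $u/z$ and $vz$, whose averages carry a superscript $z$. The ratio of the two path weights gives, for any event $\mathcal E$,
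\begin{equation}\label{tilt}
\langle e^{-g\ell};\mathcal E\rangle_x=z^{x-1}e^{-\theta(z)t}
\big\langle z^{1-X_t}e^{-(g-u+u/z)\ell-v(z-1)\ell'};\mathcal E\big\rangle^z_x .
\end{equation}
For $1\le z\le z_*$, the quantity averaged on the right is at most $1$.

Given its path, a walker transmits the initial spin through a product of matrices $e^{r\Lambda}$ and $e^{r\Gamma}$. The first kind multiplies the oscillation of a function by at most $C(1+r)^qe^{-gr}$, and the second does not increase it. The number of factors of the first kind is at most one more than the number of crossings from $1$ to $L$. Each crossing takes $L-1$ jumps, so there are at most $\ln L$ of them, except with a probability below $e^{-L\ln L}$. Apart from this event, the product multiplies oscillations by at most $e^{o(L)-g\ell}$. After the time $T$, the whole configuration depends on the initial state only through the walker from $L$, and $\ell=0$ for this walker if $T>t$. Therefore
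\[
d(t)\le e^{o(L)}\langle e^{-g\ell}\rangle_L+e^{-L\ln L}\le e^{o(L)}z^Le^{-\theta(z)t},\qquad1\le z\le z_* .
\]

For the opposite bound, take a real $f$ with $\Lambda f=-gf$, and states with $f(\alpha)\ne f(\beta)$. Compare the averages of $f(\sigma_x(t))$ for the two uniform initial states $\alpha$ and $\beta$, at $x=\lfloor(1-\epsilon)L\rfloor$. A path avoiding the site $L$ contributes exactly $[f(\alpha)-f(\beta)]e^{-g\ell}$ to the difference. Choose $z\in[1,z_*]$ to maximize $a\theta(z)-(1-\epsilon)\ln z$. There are two possibilities:
\[
\frac uz-vz=\frac{1-\epsilon}a,\qquad\hbox{or}\qquad
z=\frac u{u-g}\quad\hbox{and}\quad\frac uz-vz\ge\frac{1-\epsilon}a .
\]
In both, the modified walker drifts to the left. It reaches $L$ with an exponentially small probability, and $X_t=o(L)$ with a probability tending to $1$. In the first case also $\ell=o(L)$, and in the second the coefficient of $\ell$ on the right of \eqref{tilt} vanishes. So the paths avoiding $L$ contribute $z^xe^{-\theta(z)t+o(L)}$ in modulus. By \eqref{tilt} and the oscillation bound, the other paths contribute exponentially less. Letting $\epsilon\to0$, one arrives at
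\begin{equation}\label{rate}
-\lim_{L\to\infty}\frac{\ln d(aL)}L=I(a):=\max_{1\le z\le z_*}\,[a\theta(z)-\ln z].
\end{equation}

The unconstrained maximum is at $z=(\sqrt{1+4uva^2}-1)/(2va)$, which increases from $1$ to $\sqrt{u/v}$. In the fast phase, $I$ is thus analytic for all $a>1/c$, and the decay rate $I'(a)$ never reaches $\Delta_{\rm f}$. In the slow phase the maximum hits $z_*$ at a finite time, and
\begin{equation}
I(a)=a\Delta-\ln\frac u{u-g}\qquad\hbox{for}\quad a\ge a_*:=\frac{u-g}{(u-g)^2-uv}.
\end{equation}
At $a_*$ the second derivative of $I$ jumps to zero. Before this time the exponent does not depend on the boundary rates. After it, the decay rate is exactly the gap.

The symmetric chain behaves differently. Let $u=v$, with $\Lambda$ and $\Gamma$ both irreducible. A walker reaches the site $1$ in a mean time $O(L^2)$, so \eqref{coup} gives $d(t)\le CL^2/t$. For $Z=e^{i\phi/L}$, the determinant in \eqref{sec} tends to a nonzero multiple of $(1-e^{-2i\phi})^{q-1}$. So $H$ has an eigenvalue $E\sim-u\pi^2/L^2$. Testing with its eigenfunction gives $d(t)\ge\frac12|e^{Et}|$. The relaxation then takes place on the scale $L^2$, without a cutoff. We return to $u>v$.

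\section{Relaxation from an arbitrary initial configuration}
Some estimates for free walkers are needed first. The transition probability is $p_r(y)=\tilde p_r(y+cr)$, where
\[
\tilde p_r(\xi)=\int_{-\pi}^\pi\frac{dk}{2\pi}\,e^{-ik\xi+r\psi(k)},\qquad
\psi(k)=u(e^{-ik}-1)+v(e^{ik}-1)+ick .
\]
Since $|\psi|\le Ck^2$ and $\Re\psi\le-\delta k^2$,
\begin{equation}\label{heat}
|\partial_r^i\partial_\xi^j\tilde p_r|\le C_{ij}\,r^{-i-(j+1)/2}.
\end{equation}
By the Karlin--McGregor formula \cite{KM}, walkers from $x_1<\dots<x_n$ arrive at $y_1<\dots<y_n$ without meeting with the probability $\det[p_r(y_j-x_i)]$. Taking divided differences of the columns and using \eqref{heat}, one finds for $n=2,3$
\begin{equation}\label{km}
\det[p_r(y_j-x_i)]\le C\,r^{-(n-1)(n+2)/4}\prod_{i<j}(y_j-y_i)\sum_ip_r(y_1-x_i).
\end{equation}
So the meeting time of two walkers has a density at most $C/r$. The probability that they are distinct but within a distance $b$ is at most $Cb^2/r$. For three distinct walkers it is at most $Cb^5r^{-5/2}$. The distance between two walkers is a symmetric walk of total rate $2(u+v)$. By reflection and the Berry--Esseen bound, walkers started $k$ apart meet by the time $t$ with the probability
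\begin{equation}\label{meet}
\mu_t(k)={\rm erfc}\big(k/\sqrt{4(u+v)t}\,\big)+O(t^{-1/2}).
\end{equation}

Now take a function $f$ with $\rho(f)=0$, and sites $L/2\le x<x+k\le L-\sqrt L$. Follow their walkers until the left one reaches the site $1$, which happens at the time $x/c+O(w)$. They have merged by then with the probability $\mu_{x/c}(k)+O(w/L)$. In that case the two spins are equal, with the law $\rho$. By \eqref{heat}, the probability that they have not merged and the right one is within $3\ln^3L$ of the site $1$ is $\lesssim L^{-1/2}$. In the remaining case the left walker dies first, by (ii), and the right one gives an independent spin with the law $\rho$, by (iii). Hence
\begin{equation}\label{stat}
\langle f(\sigma_x)f(\sigma_{x+k})\rangle_*=\rho(f^2)\,\mu_{x/c}(k)+O(L^{-1/2+o(1)}).
\end{equation}
So the stationary domains near $x$ have the age $x/c$ and a size of order $\sqrt x$. Related stationary profiles for two-state chains with injection are known from \cite{HRS,AM}.

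Let $P$ be any initial state with independent spins, for example a single configuration. Put
\[
t=(L-m)/c,\qquad\epsilon=1-d_P(t),\qquad k=\lfloor\sqrt L\rfloor,
\]
with $8\sqrt L\le m\le L/2$. Let $W$ be the set of sites in $[L-m/2,L-m/4]$. As in \cite{CL}, the two distributions will be distinguished by a weighted one-point observable and by a two-point one.

For $x\in W$, let $G_x$ be a function of $\sigma_x$ and $\sigma_{x+k}$ bounded by $1$. The walkers which determine $G_x$ and $G_y$ can be coupled to independent copies until two live ones, one from each group, meet. By (ii) and (iii), a live walker is within $2\ln^3L$ of its free version, and all are dead by the time $2L/c$. An exponential martingale bound for the free walkers then gives $|{\rm Cov}(G_x,G_y)|\le Ce^{-\delta|x-y|/\sqrt L}$. This holds both at the time $t$ and in the stationary state. So $S=\sum_Wa_xG_x$ has a variance at most $C\sqrt L\sum a_x^2$ in both. Apply Chebyshev's inequality at the midpoint of its two averages. The result is
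\begin{equation}\label{cheb}
|\langle S\rangle_t-\langle S\rangle_*|\le C\Big(\frac{\sqrt L}\epsilon\sum_Wa_x^2\Big)^{1/2}.
\end{equation}

Take $f(\beta)=\delta^\alpha_\beta-\rho^\alpha$ and $f_x=\langle f(\sigma_x)\rangle_t$. Choosing $G_x=f(\sigma_x)$ and $a_x=f_x$, and using (iii), one obtains
\begin{equation}\label{one}
\sum_Wf_x^2\le\frac{C\sqrt L}\epsilon,\qquad\sum_W|f_x|\le C\Big(\frac{m\sqrt L}\epsilon\Big)^{1/2}.
\end{equation}
For the uniform initial state $\alpha$ and $m\ge C\sqrt L$, the walker from $x\in W$ is unlikely to touch a boundary, so $f_x\ge(1-\rho^\alpha)/2$. It follows that
\begin{equation}\label{ordered}
1-d_\alpha\big((L-m)/c\big)\le C\sqrt L/m .
\end{equation}

For a general $P$, let $m\ge L^{5/6}$. The walkers from $x\in W$ and $x+k$ are then free up to the time $t$. Let $X$ and $Y$ be independent free walkers from these sites, $T'$ their meeting time, and $\bar f(y)$ the initial average of $f(\sigma_y)$, set to zero outside $[1,L]$. After $T'$ the two walkers are independent and identically distributed. So $\langle\bar f(X_t)\bar f(Y_t);T'\le t\rangle\ge0$, and the unmerged paths contribute at most $f_xf_{x+k}$ to the two-point function. For the merged paths use $f^2=\rho(f^2)+(1-2\rho^\alpha)f$. This gives
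\[
\langle f(\sigma_x)f(\sigma_{x+k})\rangle_t\le|f_x|+\rho(f^2)\mu_t(k)+(1-2\rho^\alpha)\langle\bar f(X_t);T'\le t\rangle .
\]
The joint law of $X_t-x$ and $T'$ does not depend on $x$. The function $K(y)=\sum_W\bar f(x+y)$ changes by at most $2$ when $y$ changes by $1$, and its average at $y=X_t-x$ is $\sum_Wf_x$. So the last term, summed over $W$, is at most $\sum_W|f_x|+C\sqrt L$ in modulus. For $S=\sum_Wf(\sigma_x)f(\sigma_{x+k})$, eq.~\eqref{one} now gives
\[
\langle S\rangle_t\le|W|\rho(f^2)\mu_t(k)+C(m\sqrt L/\epsilon)^{1/2}.
\]
On the other hand $x/c\ge t+m/(2c)$ on $W$. By \eqref{meet} and \eqref{stat},
\[
\langle S\rangle_*\ge|W|\rho(f^2)\,[\mu_t(k)+\delta m/L].
\]
Inserting these in \eqref{cheb}, one finds $m^2/L\le C(m\sqrt L/\epsilon)^{1/2}$. That is,
\begin{equation}\label{lower}
1-d_P\big((L-m)/c\big)\le C\,L^{5/2}/m^3 .
\end{equation}
This is trivial for $m<L^{5/6}$, and it extends to $m\le L$ by monotonicity. Together with \eqref{clt}, it shows that every initial configuration has a cutoff at $L/c$.

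\section{Relaxation from a disordered initial state}
It remains to show that the exponent $5/6$ is attained. Start from $P_\rho$, and let $t=(L-m)/c$ with $\sqrt L\le m\le L/8$.

First we count walkers. Start free walkers from all the sites of an interval of length $O(w)$, and run them for a time of order $L$. If they occupy at least $2j$ sites, there are $j$ disjoint pairs of neighboring starting sites whose $2j$ walkers have never met. Walkers are independent until they meet. So by \eqref{meet} this has a probability at most $(Cw/\sqrt L)^j/j!$, which is negligible for $j=\lceil\ln L/\sqrt{\ln\ln L}\rceil$. Hence at most
\begin{equation}\label{n0}
n_0=2\lceil\ln L/\sqrt{\ln\ln L}\rceil
\end{equation}
sites are occupied. Note that $3^{n_0}=L^{o(1)}$. Apply this at half the time, and use (i), \eqref{heat} and \eqref{km} for the other half. For free walkers started from all of $\mathbb Z$, at a time of order $L$ and for $1\le b\le w$, one obtains
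\begin{equation}\label{occ}
\Pr(y\hbox{ occupied})\lesssim L^{-1/2},\qquad
\Pr(y\hbox{ and }y+b\hbox{ occupied})\lesssim bL^{-3/2}.
\end{equation}

Let $P^y_\rho$ be $P_\rho$ with $\sigma_{y+1}$ replaced by $\sigma_y$. Since $\rho$ is stationary for $\Lambda$,
\[
P_\rho H=(u+v)\sum_{y=1}^{L-1}(P^y_\rho-P_\rho)+P_\rho\Gamma_L,
\]
where $\Gamma_L$ is the boundary term at the last site. Put
\[
M=m+2w,\qquad s=\frac L{2c},\qquad\nu_y=(u+v)(P_\rho^y-P_\rho)e^{sH}.
\]
Integrate $P_\rho He^{t'H}$ from $t'=t$ to $t'=t+M/c$. At the upper limit $d$ is negligible, by \eqref{coup}. Throughout the interval no walker is to the right of $M$, so the terms with $y>M$ and the boundary term are negligible. As $e^{(t'-s)H}$ is a contraction,
\begin{equation}\label{red}
d_{P_\rho}(t)\le CM\,\Big\|\sum_{y\le M}\nu_y\Big\| .
\end{equation}

The norm of $\nu_y$ is at most $2(u+v)$ times the probability that live walkers occupy both $y$ and $y+1$ at the time $s$. Let $y\le5w$. By (i) and (ii), two such walkers were still free at the time $s-\ln^2L$, and were then at distinct sites within $\ln^3L+1$ of $y$. So \eqref{occ} gives
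\begin{equation}\label{left}
\sum_{y\le5w}\|\nu_y\|\lesssim wL^{-3/2}\lesssim L^{-1}.
\end{equation}
Using the same bound for all $y$ would give only the exponent $3/4$. To gain a square root, the remaining terms will be represented by nearly independent random variables.

Divide $5w<y\le M$ into $O(M/w)$ blocks of length at most $w$. Fix a block $B$, and let $B^j$ be the set of real points within $jw$ of it. Extend the copying clocks to $\mathbb Z$ and to the times $r\le3s/2$. Give the site $y$ at the time $r$ the comoving coordinate $\xi=y+c(r-s)$. The walkers which start with $\xi\in B^3$ are called \textit{tagged}, and they are moved only by the rings with $\xi\in B^4$. By (i) they coincide with free walkers, and up to the time $s$ also with those of the finite chain.

The rings with $r>s/2$ and $\xi\in B^2$ form the \textit{core}. Let $\mathcal K$ denote the other rings with $\xi\in B^4$. These determine the distinct positions $x_1<\dots<x_n$ of the tagged walkers at the time $s/2$, and we may assume $n\le n_0$. Let $\Pi_r$ be the partition of $\{1,\dots,n\}$ into intervals produced by the mergers up to the time $r$. Let $\Pi_r^y$ be $\Pi_r$ with the classes at $y$ and $y+1$ joined, if both sites are occupied. With $B_r=B-\lfloor c(r-s)\rfloor$, define
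\[
Q_r={\rm Law}(\Pi_r\,|\,\mathcal K),\qquad
N_r=(u+v)\sum_{y\in B_r}\big[{\rm Law}(\Pi^y_r\,|\,\mathcal K)-Q_r\big].
\]

For a set $J\subset\{1,\dots,n\}$ of even size, let $\chi_J$ be the indicator that every class contains an even number of points of $J$. Then
\begin{equation}\label{pf}
Q_r(\chi_J)={\rm Pf}\,\big[Q_r(\chi_{\{i,j\}})\big]_{i<j\in J}.
\end{equation}
This is the Pfaffian formula of \cite{GPTZ,Sn}. Since it is used here with some of the rings held fixed, we recall a proof. Consider a sequence of independent steps. Each moves the occupant of a prescribed site to a prescribed neighbor, with a prescribed probability. For the empty sequence and distinct starting points, both sides vanish if $J$ is not empty. If two starting points coincide, both sides reduce to their values with that pair removed. If the points are distinct, a step added at the beginning affects at most one of them, and the Pfaffian is linear in the corresponding row and column. So \eqref{pf} follows by induction. The conditioned dynamics is a limit of such sequences.

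Now add a last step from $y$ to $y+1$, and differentiate \eqref{pf} with respect to its probability at zero. Summing over $y\in B_r$, one gets
\begin{equation}\label{dpf}
N_r(\chi_J)=\sum_{i<j\in J}\pm\,N_r(\chi_{\{i,j\}})\,Q_r(\chi_{J\setminus\{i,j\}}),
\end{equation}
with signs independent of $r$. A partition is specified by its walls. The indicator that a given set of walls is absent is some $\chi_J$, with $J$ the end points of the runs of that set. By inclusion and exclusion, any signed measure $N$ on the partitions therefore satisfies
\begin{equation}\label{ie}
\|N\|\le3^n\max_J|N(\chi_J)|.
\end{equation}

Let $\sqrt L\le|\tau|\le s/4$, and let $r$ lie between $s$ and $s+\tau$. Up to an error of negligible mean, $N_r(\chi_{\{i,j\}})$ equals its value for free walkers,
\[
\beta_{ij}(r)=(u+v)\sum_{y\in B_r}\det
\begin{pmatrix}p_{r-s/2}(y-x_i)&p_{r-s/2}(y+1-x_i)\\p_{r-s/2}(y-x_j)&p_{r-s/2}(y+1-x_j)\end{pmatrix}.
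\]
Indeed, if both walkers have $\xi\in B^1$ at the time $s/2$, they stay in the core by (i). Otherwise both expressions are negligible in the mean, again by (i). In the comoving coordinate, $B_r$ differs from $B$ by a shift smaller than $1$. Subtracting the columns and using \eqref{heat}, one finds
\[
|\beta_{ij}(r)|\lesssim L^{-1},\qquad
|\beta_{ij}(r)-\beta_{ij}(s)|\lesssim L^{-1}\Big(\frac{|\tau|}L+L^{-1/2}\Big)\lesssim\frac{|\tau|}{L^2}.
\]
Also, $\max_J|Q_r(\chi_J)-Q_s(\chi_J)|$ is at most the conditional probability of a merger between $r$ and $s$. By \eqref{km}, its mean is at most $Cn_0^2|\tau|/L$. So \eqref{n0}, \eqref{dpf} and \eqref{ie} give
\begin{equation}\label{lip}
\langle\,\|N_r-N_s\|\,\rangle\lesssim|\tau|/L^2 .
\end{equation}

Each merger removes one wall. Call it \textit{inner} if it occurs at a time $r$ across a bond $(y,y+1)$ with $y\in B_r$. Let $\Pi^{(\tau)}$ be the partition obtained by counting the inner mergers up to the time $s+\tau$, and the others up to $s$. This makes sense for both signs of $\tau$. Denote its law given $\mathcal K$ by $Q^{(\tau)}$. For a function $\Psi$ bounded by $1$, add the jumps of $\Psi(\Pi_r)$ at the inner mergers between $s$ and $s+\tau$, and multiply by the sign of $\tau$. This sum has the conditional mean $\int_s^{s+\tau}N_r(\Psi)\,dr$. It equals $\Psi(\Pi^{(\tau)})-\Psi(\Pi_s)$ unless there are two mergers in the interval, and then the discrepancy is at most $2n+2$.

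Put $b=4\sqrt{|\tau|}\ln L$. By (i), two mergers require one of two situations at the beginning of the interval. Either four distinct walkers form two pairs, each within the distance $b$, or three distinct walkers are within that distance. By \eqref{km}, the probability of this is at most
\[
Cn_0^4\,(b^4L^{-2}+b^5L^{-5/2})\lesssim\tau^2/L^2 .
\]
Together with \eqref{lip}, this shows that
\[
\langle\,\|Q^{(\tau)}-Q_s-\tau N_s\|\,\rangle\lesssim\tau^2/L^2 .
\]
But $Q^{(\tau)}$ is nonnegative, for $\tau=1/\kappa$ as well as for $\tau=-1/\kappa$. Hence
\begin{equation}\label{pos}
\Big\langle\sum_\Pi\big(|N_s(\Pi)|-\kappa Q_s(\Pi)\big)_+\Big\rangle\lesssim\frac1{\kappa L^2},\qquad\frac4s\le\kappa\le L^{-1/2}.
\end{equation}
This use of positivity is analogous to Glaeser's bound on the derivative of a nonnegative function \cite{Gs}.

Let $\phi_B$ be the ratio $N_s(\Pi_s)/Q_s(\Pi_s)$, truncated to $[-L^{-1/2},L^{-1/2}]$. It depends only on the rings with $\xi\in B^4$. By \eqref{pos}, $\langle(|\phi_B|-\kappa)_+\rangle\lesssim1/(\kappa L^2)$ in the stated range, and in particular $\langle|\phi_B|\rangle\lesssim1/L$. So
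\begin{equation}\label{var}
\langle\phi_B^2\rangle=2\int_0^{L^{-1/2}}\langle(|\phi_B|-\kappa)_+\rangle\,d\kappa\lesssim L^{-2}.
\end{equation}

Take any observable $F$ with $|F|\le1$. Let $\bar F$ be its average at the time $s$ over the initial state $P_\rho$, with all the rings and maps fixed. This depends only on which walkers have merged and on the maps they have met. By (i), the two extreme tagged walkers never enter the core, and they shield the untagged ones from it. The tagged walkers meet no maps. So $\bar F=\Psi(\Pi_s)$, where $\Psi$ is bounded by $1$ and is determined by the rings and maps outside the core. For the initial state $P^y_\rho$ with $y\in B$, the same average is $\Psi(\Pi^y_s)$. Hence $\sum_{y\in B}\nu_y(F)=\langle N_s(\Psi)\rangle$. The error made by the truncation is controlled by \eqref{pos} at $\kappa=L^{-1/2}$, so
\[
\Big|\sum_{y\in B}\nu_y(F)-\langle\phi_B\bar F\rangle\Big|\lesssim L^{-3/2}.
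\]
The choice $F=1$ shows that $|\langle\phi_B\rangle|\lesssim L^{-3/2}$.

The variable $\bar F$ is the same for all the blocks, and each $\phi_B$ is independent of all but a bounded number of the others. Summing over the blocks and using \eqref{left} and \eqref{var}, one arrives at
\[
\Big\|\sum_{y\le M}\nu_y\Big\|\lesssim\Big\langle\Big|\sum_B\phi_B\Big|\Big\rangle+\frac Mw\,L^{-3/2}+\frac1L
\lesssim M^{1/2}L^{-5/4}.
\]
Since $M\lesssim m$, eq.~\eqref{red} becomes
\begin{equation}\label{upper}
d_{P_\rho}\big((L-m)/c\big)\lesssim m^{3/2}L^{-5/4}.
\end{equation}

A single configuration can do as well. Fill the sites from left to right, choosing at the site $y$ a state $\alpha$ for which $y\rho^\alpha$ most exceeds the number of earlier occurrences of $\alpha$. After each choice these deficits sum to zero and exceed $-1$, so they are all bounded by $q$. Call the resulting configuration \textit{balanced}. For uniform $\rho$ it may be taken to be $1,2,\dots,q,1,2,\dots$.

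Put $\tau=L^{2/3}$ and $b=\sqrt\tau\ln L$, and look at the walkers at the time $t-\tau$. None is to the right of $M+c\tau$. Those to the left of $c\tau-2b$ will be dead by the time $t$. The remaining occupied sites are among those reached by walkers started from all the sites a time $s$ earlier. By (i) these touch no boundary, so \eqref{occ} applies. The probability that a remaining walker lies below $c\tau+2b$, or that two of them are within $3b$, is then $\lesssim bL^{-1/2}+Mb^2L^{-3/2}$.

Outside this event, the remaining walkers are free and independent up to the time $t$, and their mean number is $\lesssim ML^{-1/2}$. From $P_\rho$ each of them receives a spin with the law $\rho$. From the balanced configuration it receives a spin whose law differs from $\rho$ by at most $Cb/\tau$, by \eqref{heat} and summation by parts. So the distributions at the time $t$, for these two initial states, are at a distance
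\begin{equation}\label{bal}
\lesssim bL^{-1/2}+Mb^2L^{-3/2}+ML^{-1/2}b/\tau\lesssim L^{-1/6}+mL^{-5/6}.
\end{equation}
Both \eqref{upper} and \eqref{bal} tend to zero for $m=L^{5/6-\epsilon}$, with any fixed small $\epsilon>0$.

Fix a threshold in $(0,1)$, and let $t_\sigma$ be the time at which the distance to stationarity falls to it, starting from the configuration $\sigma$. Collecting \eqref{clt}, \eqref{ordered}, \eqref{lower}, \eqref{upper} and \eqref{bal}, one concludes that
\begin{equation}\label{final}
\max_\sigma t_\sigma=\frac L{u-v}+O(\sqrt L),\qquad
\min_\sigma t_\sigma=\frac L{u-v}-L^{5/6+o(1)} .
\end{equation}
The first form holds for the uniform configurations. The second holds for the balanced configuration and for $P_\rho$, and no initial state with independent spins is ahead of $L/(u-v)$ by more than $O(L^{5/6})$. These results are the same in the fast and the slow phase. The two phases separate only afterwards, in the decay \eqref{rate}. For $v>u$, everything holds with the two ends of the chain interchanged.

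\newpage
\end{document}
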